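# Two Solutions Suffice: Tight Deterministic Algorithms for Max–Min Diversity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We seek $r$ solutions of a combinatorial problem at pairwise Hamming distance at least $d$. The solutions may be arbitrarily large. We reduce this task deterministically to the case $r=2$ with some coordinates fixed, in time $2^{O(rd\log r)}n^{O(1)}$. The same bound follows for every 0/1 problem that admits polynomial-time linear optimization.

This gives the first deterministic fixed-parameter algorithm for Diverse Perfect Matchings, and it improves the exponent $\Theta(r^2d)$ of the best randomized algorithm. We also prove that the exponent of the general theorem is optimal, up to a constant factor, under the Exponential Time Hypothesis (ETH).

## 1. Introduction

Let $\delta$ denote Hamming distance on $\{0,1\}^n$, where $n\ge2$. We identify vectors with subsets of $[n]$. In **Max–Min Diversity** we are given an implicitly described family $F\subseteq\{0,1\}^n$ and integers $r,d$. We must find $x_1,\dots,x_r\in F$ with $\delta(x_i,x_j)\ge d$ for all $i\ne j$, or report that none exist. The parameter is $r+d$.

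### Previous results

Polynomial factors are omitted in this list.

- **Perfect matchings.** The case $r=2$ is fixed-parameter tractable (FPT) by Fomin, Golovach, Jaffke, Philip and Sagunov [3]. For general $r$, Fomin, Golovach, Panolan, Philip and Saurabh [4] gave a randomized $2^{2^{O(rd)}}$ algorithm. Eiben, Koana and Wahlström [5] improved this to randomized time $2^{d\binom r2}$.
- **Shortest paths.** Funayama, Kobayashi and Uno [6] gave a deterministic $2^{O(3^rr^2d)}$ algorithm. The method of [5] gives randomized time $2^{O(r^2d)}$.
- **Matroids given by independence oracles.** The bounds of [4] are $2^{O(r^2d\log(rd))}$ for bases and $2^{O(r^3d^2\log(rd))}$ for common independent sets of two matroids.
- **General frameworks.** Kumabe [7] gave a randomized FPT algorithm that needs both an optimization oracle and an oracle for solutions at an exactly prescribed distance. The multistage framework of Kellerhals, Renken and Zschoche [8] needs solutions with exactly prescribed colour counts. For matchings, that task contains Exact Matching, which is not known to be in P on general graphs [9].

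These results leave two questions open. Is Diverse Perfect Matchings FPT without randomness? More generally, does efficient linear optimization alone imply that Max–Min Diversity is FPT? We answer both positively.

### New results

A *restriction* $\rho$ fixes the values of some coordinates, and $|\rho|$ is their number. Let $F_\rho$ consist of the members of $F$ that agree with $\rho$. We use two oracles, each of which returns the requested object or reports that none exists.

- $\mathrm{Pair}(\rho,t)$ returns $u,v\in F_\rho$ with $\delta(u,v)\ge t$. For $t=0$ we allow $u=v$.
- $\mathrm{Far}(\rho,x,t)$, for any $x\in\{0,1\}^n$, returns $y\in F_\rho$ with $\delta(y,x)\ge t$.

**Theorem 1.** Let $r\ge2$ and $d\ge1$, and let integers $0\le d_{ij}\le d$ be given for $i<j$. Suppose each of $F_1,\dots,F_r\subseteq\{0,1\}^n$ has a Pair oracle or a Far oracle. A deterministic algorithm finds $x_i\in F_i$ with $\delta(x_i,x_j)\ge d_{ij}$ for all $i<j$, or reports that none exist. It makes $r^{O(d)}\log n$ oracle calls, all with $t<4d$, and takes $r^{O(rd)}n^{O(1)}$ further time.

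So for any problem closed under fixing coordinates, **finding $r$ diverse solutions is FPT in $r+d$ if and only if finding two is FPT in $d$.**

**Corollary 2.** If integer linear functions can be maximized over $F$ in polynomial time, then Max–Min Diversity on $F$ has a deterministic algorithm running in $2^{O(rd\log r)}$ times a polynomial.

This improves the asymptotic exponent in every running time listed above. It also covers the common bases of two oracle matroids, for which I know of no earlier FPT algorithm, even a randomized one. Section 4 gives further applications, including near-optimal solutions.

Both exponents in Theorem 1 are optimal up to constant factors.

**Theorem 3.**

(a) Let $r\ge2$ and $d\equiv4\pmod 8$. Any algorithm for Max–Min Diversity that accesses $F$ only by linear optimization needs at least $(r-1)^{d/4}/6$ calls. This holds even if it may err with probability $1/3$.

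(b) Assume ETH. There is $c>0$ such that, for infinitely many fixed $r$, Max–Min Diversity has no $O(r^{crd}L^{cr})$-time algorithm when $F$ is an explicit list of total length $L$.

On an explicit list, all our oracles take polynomial time. Part (b) therefore rules out time $f(r)\,r^{crd}\,\mathrm{poly}$ in Theorem 1 and Corollary 2, for every function $f$.

### Method and credit

The starting point is the idea of Ashok, Chatterjee, Nandi, Saurabh and Tiwari [1] for solutions of *bounded size* (see also [2]). They build solutions greedily while forbidding elements already used. Success gives solutions as good as any others. Failure gives a small set on which to branch. The solutions returned need not contain the elements guessed along the branch.

When solutions are large, that branching set is unbounded. We therefore use the success-or-branch principle at two scales.

1. We branch on a few coordinates that *separate* the greedy solutions. In each branch, being far from all of them becomes a single distance constraint. This is the main new step.
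2. If the greedy process stops, every remaining branch is a family of small sets after a translation. The procedure of [1] then applies.

The general plan of either packing distant solutions or covering $F$ by a few balls appears in [4, 6, 7, 8]. The sparsifiers in Section 3 were defined by Kumabe [7], and a version for two reference points appears in [8].

## 2. From pairs to far points

**Lemma 4.** A call $\mathrm{Far}(\rho,x,t)$ can be simulated by at most $2^t$ calls to Pair. Each has threshold at most $\max(0,2t-1)$ and fixes at most $t$ additional coordinates.

*Proof.* Use $\mathrm{Pair}(\rho,0)$ to find some $y\in F_\rho$, or to learn that $F_\rho$ is empty. While $\delta(y,x)<t$, we try to replace $y$ by a point farther from $x$.

Let $\Delta$ be the set of unfixed coordinates where $y$ and $x$ differ. For each $S\subseteq\Delta$, call
$$\mathrm{Pair}\bigl(\rho\cup y|_S,\ 2|\Delta\setminus S|+1\bigr).$$

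Suppose a call returns $u,v$. Both agree with $y$ on all coordinates fixed in this call. On the remaining coordinates, $y$ differs from $x$ in exactly $|\Delta\setminus S|$ places. By the triangle inequality, $u$ or $v$ differs from $x$ in more places there. That point is farther from $x$ than $y$ is.

Conversely, suppose $y^*\in F_\rho$ is farther from $x$ than $y$ is. Define $\Delta^*$ for $y^*$ in the same way, so that $|\Delta^*|>|\Delta|$. For $S=\Delta\cap\Delta^*$, both $y$ and $y^*$ satisfy $\rho\cup y|_S$, and
$$\delta(y,y^*)=|\Delta\setminus S|+|\Delta^*\setminus S|\ge2|\Delta\setminus S|+1.$$
So some call succeeds. If all calls fail, we may report that no answer exists.

The number of calls is at most $1+\sum_{s<t}2^s=2^t$. ∎

From now on we use only Far, always with $t\le2d$.

## 3. The algorithm

Let $m,d\ge1$. A set $K\subseteq F$ is an *$(m,d)$-sparsifier* if, for all $y\in F$ and $z_1,\dots,z_m\in\{0,1\}^n$, some $y'\in K$ satisfies
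$$\delta(y',z_i)\ge\min\{d,\delta(y,z_i)\}\qquad\text{for all }i.$$

**Theorem 5.** An $(m,d)$-sparsifier can be computed deterministically using either

(a) $(2md)^{O(d)}$ oracle calls, each with $|\rho|=O(m^2d^2)$; or

(b) $(m+1)^{O(d)}\log n$ oracle calls.

In each case, the same bound holds for the size of the sparsifier and, up to a factor $n^{O(1)}$, for the running time.

One call tests whether $F$ is empty, so we assume it is not.

### 3.1 Greedy success or small cells

A *cell* is a pair $(\rho,x)$ such that $x\in\{0,1\}^n$ agrees with $\rho$ and $\delta(y,x)<2d$ for all $y\in F_\rho$.

**Lemma 6.** With $(m+1)^{O(d)}$ calls to Far, we can find either

- $m+1$ members of $F$ at pairwise distance at least $2d$; or
- $(m+1)^{O(d)}$ cells whose sets $F_\rho$ cover $F$.

All restrictions used have $|\rho|\le2dm^2$.

*Proof.* Put $D=2d$. We maintain a set $P\subseteq F$ with pairwise distances at least $D$, starting with one solution. We stop if $|P|=m+1$. Otherwise we run the following round.

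*Separating coordinates.* For each pair of distinct $x,x'\in P$, mark $\min\{2D,\delta(x,x')\}$ coordinates on which they differ. Let $W$ be the set of marked coordinates. Then $|W|\le Dm^2$, and:

> $(*)$ If two members of $P$ differ on fewer than $2D$ coordinates of $W$, then they agree outside $W$.

Indeed, fewer than $2D$ coordinates were marked for such a pair, so all its differences were marked.

*Branching.* Order $W$. Call an assignment to an initial segment of $W$ *near* if it disagrees with some member of $P$ in fewer than $D$ positions. Start from the empty assignment and branch on the next coordinate of $W$. Stop when either

1. the assignment is not near; or
2. it is near and assigns all of $W$.

Every vector agrees with exactly one leaf of this tree. The number of near assignments is at most
$$(Dm^2+1)\,m\sum_{j\le D}\binom{Dm^2}{j}\le(Dm^2+1)\,m\,(em^2)^D=(m+1)^{O(d)}.$$
There are at most twice as many leaves.

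*Queries.* At a leaf $\rho$ of type 1, ask for any member of $F_\rho$. An answer is at distance at least $D$ from all of $P$.

At a leaf $\rho$ of type 2, choose $x_\rho\in P$ closest to $\rho$ on $W$, and call $\mathrm{Far}(\rho,x_\rho,D)$. We claim that an answer $y$ is again at distance at least $D$ from every $x\in P$.

This is clear if $x$ disagrees with $\rho$ in at least $D$ positions. Otherwise $x$ and $x_\rho$ differ on fewer than $2D$ coordinates of $W$. By $(*)$ they agree outside $W$. The choice of $x_\rho$ now gives $\delta(y,x)\ge\delta(y,x_\rho)\ge D$.

If any query succeeds, add one answer to $P$ and start a new round. There are at most $m$ rounds.

If all queries fail, the leaves of type 2 cover $F$. For each such leaf, $F_\rho$ lies within distance less than $D$ of $x_\rho$. Overwrite $x_\rho$ on $W$ by $\rho$. This does not increase its distance to any member of $F_\rho$, and it yields a cell. ∎

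### 3.2 Inside a cell

Fix a cell $(\rho,x)$. For any vector $z$, let $A(z)=\{e:z_e\ne x_e\}$. Put
$$\mathcal A=\{A(y):y\in F_\rho\},\qquad a=2d,\qquad b=3dm.$$
Every set in $\mathcal A$ has size at most $a$. The call
$$\mathrm{Avoid}(Q,s):=\mathrm{Far}(\rho\cup x|_Q,\ x,\ s)$$
finds a member of $\mathcal A$ that avoids $Q$ and has size *at least* $s$. This is the forbidden-set oracle of [1], with the exact size requirement relaxed.

Say that $\mathcal A'\subseteq\mathcal A$ *represents* $\mathcal A$ if the following holds. Whenever $A\in\mathcal A$ avoids a set $B$ with $|B|\le b$, some $A'\in\mathcal A'$ avoids $B$ and has $|A'|\ge|A|$. This is a variant of the usual representative families [12].

**Lemma 7.** A family representing $\mathcal A$ can be computed using either

(a) $(ab)^{O(a)}$ calls to Avoid, each with $|Q|\le ab$; or

(b) $(m+1)^{O(d)}\log n$ calls to Avoid.

*Proof of (a).* We adapt the procedure of [1]. For each $s\in\{0,\dots,a\}$, run $\mathrm{Branch}(\emptyset)$ as defined below. Output every set returned by the oracle.

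> $\mathrm{Branch}(S)$: For $j=1,\dots,b+1$, put $Q_j=(A_1\cup\dots\cup A_{j-1})\setminus S$ and $A_j=\mathrm{Avoid}(Q_j,s)$. Leave the loop at the first failure. If call $j$ failed and $|S|<a$, run $\mathrm{Branch}(S\cup\{e\})$ for every $e\in Q_j$.

The recursion has depth at most $a$ and branching factor at most $ab$.

Given $A$ and $B$, take $s=|A|$ and consider a deepest recursive call with $S\subseteq A$. If its query $j$ failed, then $A$ would meet $Q_j$. This would give a deeper call whose argument lies in $A$, a contradiction.

So all $b+1$ queries succeed. The sets $A_j\setminus S$ are pairwise disjoint, so one of them avoids $B$. The set $S\subseteq A$ also avoids $B$. Hence this $A_j$ avoids $B$, and $|A_j|\ge|A|$.

*Proof of (b).* We construct a family $\mathcal R$ of $(m+1)^{O(d)}\log n$ sets with the following property. For all disjoint $A,B\subseteq[n]$ with $|A|\le a$ and $|B|\le b$, some $R\in\mathcal R$ contains $A$ and avoids $B$. The answers to $\mathrm{Avoid}([n]\setminus R,s)$, for $R\in\mathcal R$ and $0\le s\le a$, then represent $\mathcal A$.

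Such cover-free families are known [13]. Here is a short construction that suffices.

Put $k=a+b$. By [10], we can construct in time $(kn)^{O(1)}$ a family of $k^{O(1)}\log n$ maps $[n]\to[k^2]$ such that every set of size at most $k$ is mapped injectively by one of them. By taking preimages, it suffices to construct $\mathcal R$ on the universe $[k^2]$.

Let $\mathcal H$ be a universal hash family [11] of $k^{O(1)}$ maps $[k^2]\to[2b]$. Thus two distinct elements collide under at most a $1/(2b)$ fraction of the maps. For any set disjoint from $B$, averaging gives some $h\in\mathcal H$ that sends at most half of its elements into $h(B)$.

Put $A_0=A$ and $\ell=\lfloor\log_2a\rfloor$. For $i=0,\dots,\ell$, choose such a map $h_i$ for $A_i$, and set
$$A_{i+1}=\{e\in A_i:h_i(e)\in h_i(B)\},\qquad T_i=h_i(A_i\setminus A_{i+1}).$$
Then $|T_i|\le a2^{-i}$ and $A_{\ell+1}=\emptyset$. The set $\bigcup_i h_i^{-1}(T_i)$ contains $A$ and avoids $B$.

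Let $\mathcal R$ consist of all such unions, over all $h_i\in\mathcal H$ and all $T_i\subseteq[2b]$ with $|T_i|\le a2^{-i}$. Since $2b/a=3m$, their number is at most
$$|\mathcal H|^{\ell+1}\prod_{i=0}^{\ell}(3em\,2^i)^{a2^{-i}}=2^{O(\log(2d)\log(5dm))}(m+1)^{O(d)}=(m+1)^{O(d)}.\qquad∎$$

### 3.3 Completing the proofs

*Proof of Theorem 5.* Apply Lemma 6. Suppose it gives $m+1$ solutions at pairwise distance at least $2d$. Each $z_i$ is at distance less than $d$ from at most one of them. So one of them is at distance at least $d$ from every $z_i$, and they form a sparsifier.

Otherwise, apply Lemma 7 in every cell and let $K$ contain all the solutions obtained. Lemmas 4, 6 and 7 give the stated bounds.

To check correctness, take $y\in F$ and $z_1,\dots,z_m$. Work in a cell containing $y$, and define
$$B=\Bigl(\bigcup_{i:\,|A(z_i)|\le3d}A(z_i)\Bigr)\setminus A(y).$$
We have $|B|\le b$. So some $y'\in K$ in this cell has $|A(y')|\ge|A(y)|$ and $A(y')\cap B=\emptyset$.

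If $|A(z_i)|>3d$, then $\delta(y',z_i)\ge|A(z_i)|-|A(y')|>d$.

If $|A(z_i)|\le3d$, then $A(y')\cap A(z_i)\subseteq A(y)\cap A(z_i)$. Therefore
$$\delta(y',z_i)=|A(y')|+|A(z_i)|-2|A(y')\cap A(z_i)|\ge\delta(y,z_i).\qquad∎$$

*Proof of Theorem 1.* Use Theorem 5(b) to compute an $(r-1,d)$-sparsifier $K_i$ of each $F_i$.

Suppose a valid tuple exists. Replace its entries one at a time by members of the corresponding $K_i$, using the other $r-1$ current entries as reference points. Every replacement preserves all the constraints. So it suffices to search $K_1\times\dots\times K_r$.

Since $(\ln n)^r\le r!\,n$, this product has size at most $(r^{O(d)}\log n)^r\le r^{O(rd)}n$. ∎

If we use Theorem 5(a) instead, the problem is FPT even when Pair is only FPT in $t+|\rho|$.

## 4. Applications

### 4.1 Linear optimization

*Proof of Corollary 2.* To answer $\mathrm{Far}(\rho,x,t)$, assign weights as follows:

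- $n+1$ to coordinates fixed to 1;
- $-(n+1)$ to coordinates fixed to 0;
- $1-2x_e$ to every other coordinate $e$.

If $F_\rho$ is nonempty, a maximum-weight member of $F$ lies in $F_\rho$ and is farthest from $x$ there. So one optimization call answers the query. Apply Theorem 1. ∎

The corollary covers perfect matchings, shortest $s$–$t$ paths with positive lengths, matroid bases, common bases and common independent sets of two matroids, arborescences, and minimum $s$–$t$ cuts. See [14] for the optimization algorithms.

It has three immediate extensions.

**Minimum-cost solutions.** For integer costs, we may replace $F$ by its minimum-cost members. Subtract a sufficiently large multiple of the cost vector from every query.

**Weighted distances.** Suppose coordinate $e$ contributes an integer $\omega_e\ge0$ to the distance, as in [4]. Replace it by $\min(\omega_e,d)$ identical copies. This preserves both linear optimization and the condition that a distance is at least $d$.

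**Many stages.** Suppose we must choose $x_i\in F_i$ for $i=1,\dots,\tau$, with $\delta(x_i,x_j)\ge d$ whenever $0<|i-j|\le w$. Each solution occurs in at most $2w$ constraints, so we may replace every $F_i$ by a $(2w,d)$-sparsifier. Dynamic programming over the last $w$ choices then takes $(w+1)^{O(wd)}\tau\, n^{O(1)}$ time. The case $w=1$ derandomizes the $2^{O(d)}$ bound of [8] for Diverse Multistage Perfect Matching.

### 4.2 Near-optimal solutions

Adding a cost budget can make linear optimization NP-hard. Theorem 1 can still apply, because it needs Far only for small $t$.

**Theorem 8.** Consider a digraph with integer arc costs written in binary. Let $F$ be its 0/1 flows with prescribed net outflows and cost at most $\beta$. Then Max–Min Diversity on $F$ has a deterministic algorithm running in $2^{O(rd\log r)}$ times a polynomial.

This includes bipartite perfect matchings of cost at most $\beta$, and $s$–$t$ paths of length at most $\beta$ in acyclic digraphs.

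*Proof.* We answer $\mathrm{Far}(\rho,x,t)$ in time $2^{O(t)}$ times a polynomial. The exchange argument follows those used for long directed cycles [12, 15].

Compute a minimum-cost flow $x_0$ that agrees with $\rho$. We are done if it does not exist, exceeds the budget, or has $\delta(x_0,x)\ge t$.

Otherwise, form the residual digraph on the unfixed arcs. It has no negative cycle, so vertex potentials make its costs nonnegative. Call a set $Z$ of residual arcs *cheap* if it is balanced at every vertex and costs at most $\beta-\mathrm{cost}(x_0)$. The members of $F_\rho$ are exactly the sets $x_0\triangle Z$ with $Z$ cheap. Put $T=2t$. Every cheap $Z$ with $|Z|\ge T$ gives an answer.

Construct $2^{O(T)}\log n$ colourings of the arcs with $2T$ colours, such that every set of at most $2T$ arcs is coloured injectively by one of them [10]. For each colouring, use dynamic programming to store a minimum-cost walk with distinct colours for every choice of:

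- its two endpoints;
- its set of colours;
- its number of arcs in $x_0\triangle x$.

Then perform two searches.

1. Combine closed walks with disjoint colour sets by a second dynamic program, tracking the colours and the number of arcs in $x_0\triangle x$. This finds an answer if there is one with $|Z|\le2T$.
2. Close each stored walk with $T$ arcs by a minimum-cost return path that avoids its arcs. Accept if the result is cheap.

Suppose an answer exists, but none has $|Z|\le2T$. Let $C$ be a smallest cheap set with at least $T$ arcs. Then $|C|>2T$.

Decompose $C$ into simple cycles. Every union of these cycles is cheap. If all had fewer than $T$ arcs, some union would have between $T$ and $2T$ arcs, which is impossible. By minimality, $C$ is therefore a single cycle.

Split $C$ into consecutive paths $P,Q,R$ with $|P|=|Q|=T$. Take a colouring injective on $P\cup Q$, and let $P'$ be the stored walk with the same data as $P$. It costs no more than $P$ and shares no arc with $Q$.

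Suppose $P'$ shares an arc with $R$, and let $e$ be the first such arc along $R$. Follow $Q$, then $R$ up to the tail of $e$, then $P'$ from $e$ to its end. This is a cheap closed trail with at least $T$ and fewer than $|C|$ arcs, a contradiction.

So $QR$ is a return path that avoids the arcs of $P'$, and the second search succeeds. ∎

## 5. Lower bounds

### 5.1 Proof of Theorem 3(a)

Write $d=4j$, where $j$ is odd. Split a universe of size $2rj$ into $U_1$ and $U_2$, with $|U_1|\in\{rj,rj+1\}$ odd. Both parts then have odd size, at least $(r-1)j$.

Let $F_0$ consist of all $2j$-sets that meet $U_1$ in an even number of elements. Two $2j$-sets are at distance at least $d$ exactly when they are disjoint. Any $r$ disjoint members of $F_0$ would partition the universe, contradicting that $|U_1|$ is odd. So $F_0$ is a no-instance.

Choose $S$ uniformly among the sets with $j$ elements in each part. Both $U_1\setminus S$ and $U_2\setminus S$ can be split into pairs. Grouping these pairs $j$ at a time gives $r-1$ disjoint members of $F_0$ that avoid $S$. So $F_0\cup\{S\}$ is a yes-instance.

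Let the two oracles answer a weight vector identically unless $S$ is strictly heavier than every member of $F_0$. Suppose this exception occurs, and let $e$ be a lightest element of $S$. Let $U_i$ be the part not containing $e$.

Replacing $e$ by any element of $U_i\setminus S$ gives a member of $F_0$. So all those elements are strictly lighter than $e$, and $S\cap U_i$ is the unique set of $j$ heaviest elements of $U_i$. For a fixed query, the exception therefore has probability at most
$$\binom{|U_1|}{j}^{-1}+\binom{|U_2|}{j}^{-1}\le2(r-1)^{-j}.$$

Fix the random bits of an algorithm making at most $M$ queries, and apply a union bound to its run on $F_0$. Its run on $F_0\cup\{S\}$ differs with probability at most $2M(r-1)^{-j}$. The acceptance probabilities must differ by at least $1/3$, so $M\ge(r-1)^j/6$. ∎

Theorem 1 with $r=2$ simulates Pair on these families using $2^{O(d)}\log n$ optimization calls. Hence $r^{\Omega(d)}$ calls to Pair are also necessary for large $r$.

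### 5.2 Proof of Theorem 3(b)

Consider CNF formulas with $N$ variables, at most three literals per clause, and at most three occurrences per variable. By ETH, sparsification [16] and the standard splitting of variables, there is $\varepsilon>0$ such that their satisfiability cannot be decided in time $O(2^{\varepsilon N})$.

Fix a power of two $q\ge4$ and put $r=3q^2$. Logarithms are to base 2, and $O_q$ hides constants depending on $q$.

**A network.** Take $r$ nodes $X_{ij},Y_{kj},Z_{kl}$, with all indices in $[q]$. The *links* are all pairs $X_{ij}Y_{kj}$ and $Y_{kj}Z_{kl}$. This graph is bipartite and has maximum degree $2q$.

Partition the links into $2q^2$ *bundles*. For links of the first kind, fix $i,k$ and vary $j$. For links of the second kind, fix $j,l$ and vary $k$. Each bundle is an induced matching with $q$ links.

**Routing the formula.** We place variables at $X$-nodes and clauses at $Z$-nodes in three steps.

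1. Distribute the variables evenly among the values of $j$.
2. Group the clauses by the list of $j$-values of their variables. Distribute each group evenly among the pairs $(k,l)$.
3. Group the variables by their $j$-value and the list of $k$-values of their clauses. Distribute each group evenly among the values of $i$.

Route each occurrence of a variable in a clause along the corresponding path $X_{ij},Y_{kj},Z_{kl}$.

There are $O_q(1)$ groups. At most $3N/q+O(1)$ occurrences have a given $j$. By step 2, at most $3N/q^3+O_q(1)$ have a given $(j,k,l)$, so at most $3N/q^2+O_q(1)$ have a given $(j,k)$. By step 3, at most $3N/q^3+O_q(1)$ have a given $(i,j,k)$.

We can therefore choose a positive multiple $h$ of $2^r$, with
$$h=\frac{3N}{q^3\log q}+O_q(1),$$
such that a word in $[q]^h$ can hold one bit for every occurrence routed through any one link.

Call the words on the links at a node *valid* if the relevant condition holds:

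- at an $X$-node, bits belonging to the same variable agree;
- at a $Y$-node, the two bits belonging to the same occurrence agree;
- at a $Z$-node, the bits satisfy all clauses placed there.

The formula is satisfiable exactly when the links can be given words that are valid at every node.

**Candidates.** For every bundle and every position in $[h]$, guess the multiset of the $q$ symbols that its links carry at that position. There are at most $(4^q)^{2q^2h}=O_q(2^{12N/\log q})$ guesses in total. We build one instance for each guess.

For every bundle and position, create a *pool* of $q$ coordinates, labelled by the guessed multiset. A *candidate* for node $u$ selects one coordinate from each pool of each bundle touching $u$, so that the labels spell valid words at $u$. Pad it to size $2qh$ with a fixed set of coordinates private to $u$. Each node has at most $q^{2qh}=O_q(2^{6N/q^2})$ candidates.

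**Tags.** Properly colour the links with $2q$ colours, using König's theorem. Create $4h/2^r$ new coordinates for each pair $(\gamma,z)$, where $\gamma$ is a colour and $z$ assigns a bit to every node.

On these coordinates the *tag* of node $u$ has value $z_u$, with one exception. If $u$ is a $Y$-node whose link of colour $\gamma$ leads to $v$, the value is $1-z_v$.

Each colour contributes $4h$ coordinates. The tags of two distinct nodes differ on all of them if the nodes are joined by a link of that colour. Otherwise the two tags read different bits of $z$, so they differ on exactly half. Thus tags are at distance $4qh+2h$ for adjacent nodes and $4qh$ for nonadjacent nodes.

Let $F$ list all candidates, each extended by the tag of its node. Put $d=8qh$.

Two vectors of the same node are at distance at most $4qh<d$. If candidates of different nodes share $s$ pool coordinates, their vectors are at distance
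$$d-2s+2h\cdot[\text{the nodes are adjacent}].$$
So a diverse $r$-tuple is exactly a choice of one candidate per node in which nonadjacent nodes share no pool coordinate and adjacent nodes share at most $h$.

**Correctness.** Suppose valid words exist, and take the corresponding guess. In each pool, assign the $q$ links bijectively to coordinates with the right labels. Let both ends of each link select its coordinate. Adjacent nodes then share exactly $h$ pool coordinates, and all other pairs share none.

Conversely, take a diverse tuple and a pool of a bundle $\{u_1v_1,\dots,u_qv_q\}$. The nodes $u_1,\dots,u_q$ are pairwise nonadjacent, so together they select all $q$ coordinates. Among them, $v_i$ is adjacent only to $u_i$, so it must select the same coordinate as $u_i$. Hence both ends of every link spell the same word, and the formula is satisfiable.

**Running time.** Each instance has length $L=O_q(N2^{6N/q^2})$. Since $\log r\le3\log q$,
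$$rd\log r\le72q^3h\log q=216N+O_q(1).$$
An $O(r^{crd}L^{cr})$-time algorithm would therefore decide the formula in time
$$2^{(12/\log q+6/q^2+234c)N}\,N^{O_q(1)}.$$
For $c=\varepsilon/500$ and every sufficiently large power of two $q$, this is $O(2^{\varepsilon N})$, a contradiction. ∎

## 6. Scope

The lower bounds concern the general problem. They do not exclude time $2^{O(rd)}n^{O(1)}$ for a particular family such as perfect matchings. We have also not optimized constants, so the randomized algorithm of [5] remains faster for small $r$.
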